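\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1.3in]{geometry}
\usepackage{times}
\def\E{\mathbb{E}}
\newcommand{\etr}{\operatorname{etr}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\renewcommand{\thelemma}{\Alph{section}\arabic{lemma}}

\begin{document}
\title{The Exact Power of Roy's Largest Root Test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Johnstone and Nadler approximated the distribution of Roy's largest root when the alternative has rank one and the signal is strong. We characterize this distribution exactly in all five classical Gaussian settings, for every dimension, signal strength and rank. Under an alternative of rank $r$, the power equals the probability that an explicit birth and death process with $r$ coordinates explodes. For rank one, the non-null distribution is a Poisson or negative binomial mixture whose components follow from the null distribution by a three-term recursion. For rank one we also give an explicit approximation to the power whose error is at most the level of the test, uniformly in all parameters, and a tridiagonal system of differential equations that attains any prescribed accuracy.
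\end{abstract}

\section{An example}

Testing a linear hypothesis in a Gaussian regression with $m$ responses leads to independent matrices
\[
H\sim W_m(n_H,\Sigma,\Omega),\qquad E\sim W_m(n_E,\Sigma).
\]
Roy's test rejects when the largest eigenvalue $\ell_1$ of $E^{-1}H$ is large. Suppose that $\Omega$ has a single nonzero eigenvalue $\omega$. If $m=1$, then $\ell_1$ is a scaled noncentral $F$ variate, and its law is a Poisson mixture of scaled central $F$ laws. For $m>1$, Johnstone and Nadler (2017) approximate $\ell_1$, as $\omega\to\infty$, by a combination of two $F$ variates and a constant.

The Poisson mixture persists for $m>1$, and its components can be generated one from another. The next statement is a special case of our main result, Proposition \ref{p:main}.

\setcounter{proposition}{1}
\begin{proposition}\label{p:one}
Let $m,n_H\ge1$, $n_E\ge m$ and $\omega\ge0$ be arbitrary, and put
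\begin{equation}\label{rates1}
\lambda_k=\tfrac12(m+2k)(n_H+2k),\qquad \mu_k(x)=k(n_H+n_E+2k-2)\frac{x}{1+x}.
\end{equation}
Let $G_0$ be the null distribution function of $\ell_1$, and define $G_1,G_2,\ldots$ by
\begin{equation}\label{rec}
xG_k'(x)=\lambda_k\{G_k(x)-G_{k+1}(x)\}+\mu_k(x)\{G_k(x)-G_{k-1}(x)\},\qquad k\ge0 .
\end{equation}
Then each $G_k$ is a distribution function, and for all $x>0$
\begin{equation}\label{mix1}
\Pr(\ell_1\le x)=\sum_{k\ge0}\pi_kG_k(x),\qquad \pi_k=e^{-\omega/2}\frac{(\omega/2)^k}{k!}.
\end{equation}
Whatever the value of $\omega$, the terms with $k\ge K$ contribute at most $\Pr(\chi^2_{n_H+2K}/\chi^2_{n_E}\le x)$, the two variates being independent.
\end{proposition}

Since $\mu_0=0$, the recursion needs no input other than $G_0$, which is available in closed form (Chiani, 2016). It also has a probabilistic meaning. Start a population at time $\log x$ with a Poisson$(\omega/2)$ number of members. When it has size $k$ at time $\tau$, let it gain a member at rate $\lambda_k$ and lose one at rate $\mu_k(e^\tau)$. The power of the test with threshold $x$ is the probability that the population becomes infinite in finite time.

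\section{Introduction}

James (1964) sorted the eigenvalue problems of Gaussian multivariate analysis into the five cases of Table \ref{t:cases}. The null law of the largest root is well understood in all of them (Chiani, 2014, 2016). Earlier work under the alternative is of three kinds.

\begin{table}[h]
\centering
\begin{tabular}{clll}
Case & Model, after whitening & Roots of & Application\\[3pt]
1 & $H\sim W_m(n_H,I+\Lambda)$ & $H$ & signal detection, known noise\\
2 & $H\sim W_m(n_H,I,\Omega)$ & $H$ & group means, known noise\\
3 & Case 1 and $E\sim W_m(n_E,I)$ & $E^{-1}H$ & signal detection, estimated noise\\
4 & Case 2 and $E\sim W_m(n_E,I)$ & $E^{-1}H$ & regression, analysis of variance\\
5 & Case 4 with random $\Omega$ & $E^{-1}H$ & canonical correlations
\end{tabular}
\caption{The five cases. The matrices $\Lambda$ and $\Omega$ are nonnegative definite.}\label{t:cases}
\end{table}

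The first kind is asymptotic. Johnstone and Nadler (2017) treat all five cases, with rank one, fixed dimension and a strong signal; Dharmawansa, Nadler and Shwartz (2019) do the same for complex data. These formulas are simple, but carry no bound on the error in power. In Table 3 of the arXiv version of the former paper, with $m=10$, six groups and $\omega=20$, the simulated power at level $1\%$ is $0.312$ and the approximation is $0.254$. For limits in which the dimension grows, see Dharmawansa, Johnstone and Onatski (2014) and Bao et al.\ (2019).

The second kind is exact. In Cases 1 and 3 the distribution function is a hypergeometric function of matrix argument (Muirhead, 1982), evaluated by series (Koev and Edelman, 2006) or, in Case 1, by a holonomic system (Hashiguchi et al., 2013). For rank one, Mo (2012) expresses Case 1 as a contour integral of a Pfaffian. Shimizu and Hashiguchi (2022) compute Case 4 from a series involving products of zonal polynomials. Even when the signal has rank one, these methods work with polynomials or matrices whose size grows with the number of roots.

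The third kind replaces the event $\ell_1>x$ by the event that an odd number of roots exceed $x$. This is the Euler characteristic method. Under the null it gives explicit formulas (Hanumara and Thompson, 1968; Kuriki and Takemura, 2001; Kuriki, 2023). For noncentral Wishart matrices, Takayama et al.\ (2020) obtain an integral over matrices, which they evaluate in the $2\times2$ case.

\smallskip
\textit{Contributions of the paper.} Proposition \ref{p:main} gives the exact law of $\ell_1$ in all five cases, with no restriction on the strength or the rank of the signal. Its starting point, a mixture over partitions, is classical. What is new is that the components with at most $r$ parts satisfy a closed system of equations, that this system is the backward equation of a Markov chain, and that the solution we need is the probability of no explosion. The dimension and degrees of freedom enter the system only through its coefficients. Proposition \ref{p:closed} evaluates the Euler characteristic approximation for rank one in every dimension and bounds its error uniformly. Proposition \ref{p:finite} reduces the exact answer to finite linear systems with error bounds.

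We draw on several existing ideas. Ram\'\i rez, Rider and Vir\'ag (2011) and Bloemendal and Vir\'ag (2013, 2016) describe large-dimensional limit laws of the largest eigenvalue by the explosion of diffusions; Proposition \ref{p:main} is a finite-sample counterpart. Differential equations for Selberg-type integrals were obtained through integration by parts by Kaneko (1993), and related non-stationary equations by Nagoya (2011). Chains on partitions with rates built from Pieri coefficients appear in Borodin and Olshanski (2006) and Gorin and Shkolnikov (2015).

\section{Definitions and the Five Cases}\label{s:def}

In Cases 3--5 we assume only that $n_E\ge m$. Case 5 concerns groups of $p\le q$ variables and a sample covariance matrix on $n$ degrees of freedom. There $m=p$, $n_H=q$, $n_E=n-q$, and $\ell_1=\hat\rho_1^2/(1-\hat\rho_1^2)$, where $\hat\rho_1$ is the largest sample canonical correlation. The population correlations are $\rho_1,\ldots,\rho_p<1$.

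There are $s=\min(m,n_H)$ nonzero roots. Put
\[
a=s/2,\qquad b=\max(m,n_H)/2,\qquad c=(n_H+n_E)/2 .
\]
The following conventions let us treat all cases together:
\[
\begin{array}{llll}
\text{Cases 1--2:}& t=t(x)=x/2,& g(h)=1,&\eta=0,\\[2pt]
\text{Cases 3--5:}& t=t(x)=x/(1+x),\quad& g(h)=c+h,\quad&\eta=1 .
\end{array}
\]
We write $\tau=\log x$, so that $dt/d\tau=t(1-\eta t)$.

\medskip
\textit{The signal.} For a partition $\kappa=(\kappa_1\ge\kappa_2\ge\cdots)$ of $|\kappa|$, let $C_\kappa$ be the zonal polynomial, normalized as in Muirhead (1982). Let $(z)_k$ be the rising factorial and $(z)_\kappa=\prod_i(z-(i-1)/2)_{\kappa_i}$. The alternative enters only through the probability distribution
\begin{equation}\label{pi}
\pi(\kappa)=\begin{cases}
\etr(-\Omega/2)\,C_\kappa(\Omega/2)/|\kappa|! & \text{Cases 2, 4},\\
\det(I-\Theta)^{n_*/2}\,(n_*/2)_\kappa\, C_\kappa(\Theta)/|\kappa|! & \text{Cases 1, 3, 5}.
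\end{cases}
\end{equation}
Here $n_*=n_H$ and $\Theta=\Lambda(I+\Lambda)^{-1}$ in Cases 1 and 3, while $n_*=n$ and $\Theta=\operatorname{diag}(\rho_i^2)$ in Case 5. Let $r$ be the smaller of $s$ and the rank of $\Omega$ or $\Theta$, with $r=1$ under the null. Then $\pi$ is supported on the set $\cP_r$ of partitions with at most $r$ parts. For rank one we write $\pi_k$ for $\pi((k))$. This law is Poisson in Cases 2 and 4, and negative binomial otherwise.

\medskip
\textit{The chain.} For $\kappa\in\cP_r$ and $i\le r$, put $h_i=\kappa_i-(i-1)/2$ and
\[
U_i^r=\prod_{l\le r,\ l\ne i}\Bigl\{1+\frac1{2(h_i-h_l)}\Bigr\},\qquad
D_i^r=\prod_{l\le r,\ l\ne i}\Bigl\{1-\frac1{2(h_i-h_l)}\Bigr\}.
\]
Let $\kappa\pm\one_i$ be the result of changing $\kappa_i$ by $\pm1$.

\begin{definition}
The process $\kappa(\tau)$ is the minimal Markov chain on $\cP_r$ that jumps, at time $\tau$,
\begin{equation}\label{rates}
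\begin{aligned}
&\text{to }\kappa+\one_i\ \text{at rate}&&(2/r)\,(a+h_i)(b+h_i)\,U_i^r,\\
&\text{to }\kappa-\one_i\ \text{at rate}&&(2/r)\,t\,g(h_i-1)\{h_i+(r-1)/2\}\,D_i^r ,
\end{aligned}
\end{equation}
where $t=t(e^\tau)$. Its generator is $L_\tau$. The first time at which $\kappa_1\ge K$ is $T_K$, and $\zeta=\lim_K T_K$ is the explosion time.
\end{definition}

Consecutive $h_i$ differ by at least $1/2$. Hence the rates are nonnegative, and they vanish when the target is not a partition. For $r=1$ both products are empty.

\section{The Distribution of the Largest Root}

Let $\E_0$ denote expectation under the null. Let $P_\kappa$ be the law with density $C_\kappa(H)/\E_0C_\kappa(H)$ relative to the null law, and set
\[
G_\kappa(x)=P_\kappa(\ell_1\le x).
\]
The empty partition gives the null distribution function. All proofs are in the appendices.

\setcounter{proposition}{0}
\begin{proposition}\label{p:main}
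In each of the five cases, for every alternative and every $x>0$,
\[
\Pr(\ell_1\le x)=\sum_{\kappa\in\cP_r}\pi(\kappa)G_\kappa(x).
\]
The components satisfy the closed system
\begin{equation}\label{back}
\partial_\tau G_\kappa+(L_\tau G)_\kappa=0,\qquad\kappa\in\cP_r,
\end{equation}
and $G_\kappa(x)$ is the probability that the chain started from $\kappa$ at time $\log x$ never explodes. Consequently, if $\kappa(\log x)$ has law $\pi$, then
\begin{equation}\label{main}
\Pr(\ell_1>x)=\Pr(\zeta<\infty).
\end{equation}
\end{proposition}

\subsection{Rank one}

For $r=1$, system \eqref{back} can be solved for $G_{k+1}$. This gives Proposition \ref{p:one} and its analogues.

\begin{corollary}\label{c:one}
For rank one, Proposition \ref{p:one} holds in all five cases, with $\pi_k$ taken from \eqref{pi}. In Cases 1 and 2, replace $\mu_k(x)$ by $kx$ and $\chi^2_{n_E}$ by $1$.
\end{corollary}

A formula that needs neither $G_0$ nor differentiation is obtained at the cost of a small error. Assume $s\ge2$, since $s=1$ is classical. Put $d=s-1$ and $\gamma(h)=(b-\frac12+h)/g(h-1)$, and define the polynomials
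\begin{equation}\label{Q}
Q_i(y)=y^d+\sum_{l=1}^d(-1)^ly^{d-l}\,
\frac{(2i+d)\binom{d-1}{l-1}\gamma(i)+2i\binom{d-1}{l}\gamma(-l/2)}{2i+l}\prod_{u=1}^{l-1}\gamma(-u/2).
\end{equation}
Define also the weight
\[
w(y)=\frac{\sqrt\pi\,y^{b-a-1/2}}{\Gamma(a)\Gamma(b)}\times
\begin{cases}
e^{-y},\quad y>0, & \text{Cases 1--2},\\[2pt]
\dfrac{\Gamma(c)\Gamma(c-\frac12)}{\Gamma(c-a)\Gamma(c-b)}(1-y)^{c-a-b-1/2},\quad 0<y<1, & \text{Cases 3--5}.
\end{cases}
\]
Let $\Pi_0(x)=\int_{y>t}w(y)Q_0(y)\,dy$. This is the known null approximation, a combination of $s$ central $\chi^2$ or $F$ tail probabilities. Continue by $\Pi_{k+1}=\Pi_k+\Delta_k$, where
\begin{equation}\label{Delta}
\Delta_k(x)=t(1-\eta t)w(t)\frac{k!\,(c)_k}{(a)_{k+1}(b)_{k+1}}
\sum_{i=0}^k\frac{(\frac12)_{k-i+1}\,t^{k-i}}{(k-i)!}\,
\frac{(a-\frac12)_i(b-\frac12)_i}{i!\,(c-1)_i}\,Q_i(t).
\end{equation}
In Cases 1 and 2 the factors $(c)_k$ and $(c-1)_i$ are omitted. Finally, let $\alpha(x)$ be the null probability that $\ell_1>x$, and let $\alpha_1(x)$ be the same probability with $(m,n_H)$ replaced by $(m-1,n_H-1)$.

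\setcounter{proposition}{2}
\begin{proposition}\label{p:closed}
In each of the five cases, for every rank one alternative and every $x>0$,
\begin{equation}\label{unif}
0\le\Pr(\ell_1>x)-\sum_{k\ge0}\pi_k\Pi_k(x)\le\alpha_1(x)\le\alpha(x).
\end{equation}
Moreover, $\Pi_k(x)\in[0,1]$ and $0\le1-G_k(x)-\Pi_k(x)\le\alpha_1(x)$ for each $k$.
\end{proposition}

Thus for a test of level $1\%$ the approximate power never exceeds the true power, and falls short of it by at most $0.01$. This holds for weak signals and in high dimension.

\section{Power Calculations}

The error in \eqref{unif} can be made as small as we wish by using the approximation at a larger threshold $Y$ and carrying it back to $x$ with \eqref{back}. The same device gives two-sided bounds for any rank.

In Cases 1 and 2 let $Z_1=Z_2=1$. In Cases 3--5 let $Z_1\sim\chi^2_{n_E}$, and let $Z_2$ be the smallest eigenvalue of a $W_m(n_E,I)$ matrix. With all variates independent, put
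\[
\varepsilon_j(x)=\Pr(\chi^2_{n_H+2j}\le xZ_1),\qquad
\delta_j(x)=\Pr\Bigl\{\bigl(\max_{i\le r}\chi^{(i)}_{n_H+2j}+\chi_{mn_H}\bigr)^2>xZ_2\Bigr\}.
\]
Fix $Y\ge x$, an integer $K\ge1$ and terminal values $\xi_\kappa$. Solve the finite linear system
\begin{equation}\label{finite}
\partial_\tau v_\kappa+(L_\tau v)_\kappa=0,\qquad v_\kappa(\log Y)=\xi_\kappa\qquad(\kappa_1<K)
\end{equation}
backwards on $[\log x,\log Y]$, with $v_\kappa\equiv1$ when $\kappa_1\ge K$. Write $B(\xi)=\sum_\kappa\pi(\kappa)v_\kappa(\log x)$.

\begin{proposition}\label{p:finite}
(i) For rank one and $s\ge2$, take $\xi_k=\Pi_k(Y)$. Then
\[
-\varepsilon_K(Y)\le\Pr(\ell_1>x)-B(\xi)\le\alpha_1(Y).
\]
(ii) For any rank, take $\xi_\kappa=\delta_{\kappa_1}(Y)$. Then
\[
B(0)-\varepsilon_K(Y)\le\Pr(\ell_1>x)\le B(\xi),
\]
and the gap between these bounds has infimum zero over $(K,Y)$.
\end{proposition}

In (i) the system is tridiagonal. Neither the system nor the error bounds depend on the signal strength, so one solution gives the whole power curve. In Cases 1 and 2, the choice
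\begin{equation}\label{choice}
Y=\max\bigl\{x,\,(\sqrt m+\sqrt{n_H}+\sqrt{2z})^2\bigr\},\qquad K=\lceil2Y\rceil
\end{equation}
gives an error of at most $e^{-z}$, using $O(x+m+n_H+z)$ equations.

To illustrate Proposition \ref{p:closed}, take three groups of ten observations in dimension three, so that $(m,n_H,n_E)=(3,2,27)$. Then
\[
\alpha(x)=26t(1-t)^{25/2}+(1-t)^{26},\qquad \alpha_1(x)=(1-t)^{13},\qquad Q_i(y)=y-\frac{2+2i}{27+2i}.
\]
The $1\%$ point is $t\approx0.4296$, where $\alpha_1<0.0007$. For $\omega=10$ the sum in \eqref{unif} is about $0.2845$, which places the power between $0.284$ and $0.286$. For this design the approximation of Johnstone and Nadler gives $0.271$. Their simulation gives $0.283$, with a standard error of about $0.001$.

\section{Discussion}

Proposition \ref{p:main} removes both the strong signal and the rank one assumptions. It retains the Gaussian assumption, on which the proof depends.

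The computational results are more complete for rank one than for higher rank. For $r>1$, Proposition \ref{p:finite}(ii) certifies the accuracy of a calculation once it is done, but we have not proved a rate of convergence in $Y$. The system has $\binom{K+r-1}{r}$ equations and $K$ must grow with the threshold, so it is best suited to small $r$.

Our error bounds assume exact arithmetic, and we have not carried out a numerical study. Recursion \eqref{rec} involves repeated differentiation and \eqref{Q} has alternating signs, so both may need extended precision in high dimension. System \eqref{finite}, being the backward equation of a Markov chain, does not amplify errors in its terminal values.

\appendix

\section{Proofs of Propositions \ref{p:main} and \ref{p:one}}

\subsection{The mixture}

We use the following standard facts (James, 1964; Muirhead, 1982, Ch.~7; Faraut and Kor\'anyi, 1994, Ch.~XI). Integrals are over orthogonal groups with Haar probability measure, $M$ and $X$ are $n\times m$, and $\det_i$ is the leading principal minor of order $i$:
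\begin{align}
\int C_\kappa(AVBV^T)\,dV&=C_\kappa(A)C_\kappa(B)/C_\kappa(I_m),\label{z1}\\
\E\,C_\kappa(W)&=2^{|\kappa|}(n/2)_\kappa C_\kappa(\Lambda)\quad\text{for }W\sim W_m(n,\Lambda),\label{z2}\\
\int\etr(M^TUX)\,dU&=\sum_{\kappa\in\cP_{\min(m,n)}}\frac{C_\kappa(M^TMX^TX/4)}{|\kappa|!\,(n/2)_\kappa},\label{z3}\\
C_\kappa(H)/C_\kappa(I_m)&=\int\prod_i{\det}_i(V^THV)^{\kappa_i-\kappa_{i+1}}\,dV.\label{z4}
\end{align}
Also, $C_\kappa(I_m)/(m/2)_\kappa$ does not depend on $m$.

Let $y=(y_1,\ldots,y_s)$ consist of the values $t(\ell_i)$ at the nonzero roots, in random order. Its null density is
\begin{equation}\label{psi}
\psi(y)\propto\prod_{i<l}|y_i-y_l|\prod_iy_i^{b-a-1/2}\times
\begin{cases}\prod_ie^{-y_i}&\text{Cases 1--2},\\ \prod_i(1-y_i)^{c-a-b-1/2}&\text{Cases 3--5}.\end{cases}
\end{equation}
Write $\Phi_\kappa(y)=C_\kappa(y)/C_\kappa(I_s)$ and $M_\kappa=\E_0\Phi_\kappa(y)$.

\begin{lemma}\label{l:mix}
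(a) The law of the roots is the mixture, with weights $\pi(\kappa)$, of their laws under $P_\kappa$.

(b) Under $P_\kappa$, $y$ has density $\psi\Phi_\kappa/M_\kappa$. Here $M_\kappa=(b)_\kappa$ in Cases 1--2 and $M_\kappa=(b)_\kappa/(c)_\kappa$ in Cases 3--5. In particular, $M_{\kappa+\one_i}/M_\kappa=(b+h_i)/g(h_i)$.

(c) For $\kappa\in\cP_r$, we have $1-\delta_{\kappa_1}(x)\le G_\kappa(x)\le\varepsilon_{\kappa_1}(x)$.
\end{lemma}

\begin{proof}
(a) In Cases 2 and 4 write $H=X^TX$, where $\E X=M$ and $M^TM=\Omega$. The likelihood ratio is $\etr(-\Omega/2)\etr(M^TX)$. The roots and the null law are invariant under $(X,E)\mapsto(UXV,V^TEV)$, so we may average this ratio over $U$ and $V$. By \eqref{z1}--\eqref{z3}, the average is $\sum_\kappa\pi(\kappa)C_\kappa(H)/\E_0C_\kappa(H)$.

The other cases reduce to these by conditioning, with $\Omega\sim W_m(n_*,\Theta(I-\Theta)^{-1})$. In Cases 1 and 3 we condition on the Gaussian signal. In Case 5 we condition on the second group of variables, as Johnstone and Nadler do. Weighting this Wishart law by $\etr(-\Omega/2)$ gives $\det(I-\Theta)^{n_*/2}$ times the law $W_m(n_*,\Theta)$. Now \eqref{z2} gives the second line of \eqref{pi}.

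(b) Cases 1 and 2 follow from \eqref{z2}. In the other cases, under the null, $T=H+E$ is independent of $T^{-1/2}HT^{-1/2}$. The latter matrix has an orthogonally invariant law and nonzero eigenvalues $y$. By \eqref{z1} and \eqref{z2}, $\E_0\{C_\kappa(H)\mid y\}=2^{|\kappa|}(c)_\kappa C_\kappa(y)$. This gives the density, and taking expectations gives $M_\kappa$.

(c) By \eqref{z4} and invariance, the law of the roots is unchanged if we weight by $\prod_i\det_i(H)^{\kappa_i-\kappa_{i+1}}$ instead of $C_\kappa(H)$. In the Bartlett decomposition $H=R^TR$, with $R$ an $s\times m$ upper trapezoidal matrix, this weight is $\prod_iR_{ii}^{2\kappa_i}$. So the entries remain independent, $R_{ii}^2\sim\chi^2_{n_H-i+1+2\kappa_i}$, and the entries above the diagonal are standard normal. Take $E=I$ in Cases 1 and 2. Then
\[
R_{11}^2/E_{11}\le\ell_1\le\|R\|^2/\lambda_{\min}(E).
\]
Finally, $\|R\|$ is at most $\max_{i\le r}R_{ii}$ plus the Frobenius norm of the remaining entries, and the latter is stochastically at most $\chi_{mn_H}$.
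\end{proof}

\subsection{The backward equation}

Let $e_l$ be the elementary symmetric polynomials in $y$, and set
\[
\cE_j=\sum_iy_i^j\partial_i,\qquad
\cD_j=\sum_iy_i^j\partial_i^2+\sum_{i\ne l}\frac{y_i^j}{y_i-y_l}\partial_i .
\]
We quote three properties of zonal polynomials: the eigenvalue equation (Muirhead, 1982, \S7.1), the Pieri formula (Macdonald, 1995, VI.6 and VI.10), and the lowering formula (Lassalle, 1990; Kaneko, 1993):
\begin{align}
\cD_2\Phi_\kappa&=\Bigl\{\sum_i\kappa_i(\kappa_i-i)+(s-1)|\kappa|\Bigr\}\Phi_\kappa,\label{eig}\\
e_l\Phi_\kappa&=\sum_{|J|=l}\ \prod_{u\in J,\,v\notin J}\Bigl\{1+\frac1{2(h_u-h_v)}\Bigr\}\Phi_{\kappa+\sum_{u\in J}\one_u},\label{pieri}\\
\cE_0\Phi_\kappa&=\sum_iW_i\Phi_{\kappa-\one_i},\qquad W_i=\{h_i+(s-1)/2\}D_i^s.\label{lower}
\end{align}
Here $J\subset\{1,\ldots,s\}$, and terms not indexed by partitions have zero coefficients. In particular, $e_1\Phi_\kappa=\sum_iU_i^s\Phi_{\kappa+\one_i}$.

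Direct differentiation gives
\[
[\cD_2,e_1]=2\cE_2+(s-1)e_1,\qquad[\cD_2,\cE_2]=2\cD_3+(3-s)\cE_2,\qquad[\cE_0,\cD_2]=2\cD_1 .
\]
The eigenvalue in \eqref{eig} increases by $2h_i+s-1$ when $\kappa$ becomes $\kappa+\one_i$. Hence
\begin{equation}\label{ops}
\begin{gathered}
\cE_2\Phi_\kappa=\sum_ih_iU_i^s\Phi_{\kappa+\one_i},\qquad
\cD_3\Phi_\kappa=\sum_ih_i(h_i+s-2)U_i^s\Phi_{\kappa+\one_i},\\
\{\cD_1+(b-a+\tfrac12)\cE_0\}\Phi_\kappa=\sum_i(b+h_i-1)W_i\Phi_{\kappa-\one_i}.
\end{gathered}
\end{equation}
Evaluating $e_1\Phi_\kappa$ and $\cE_2\Phi_\kappa$ at $(1,\ldots,1)$ gives $\sum_iU_i^s=s$ and $\sum_ih_iU_i^s=|\kappa|$.

\begin{lemma}\label{l:two}
For every $\kappa\in\cP_s$,
\begin{align}
\partial_\tau G_\kappa+\sum_i(b+h_i)U_i^s(G_{\kappa+\one_i}-G_\kappa)&=0,\label{I}\\
\sum_ih_i(b+h_i)U_i^s(G_{\kappa+\one_i}-G_\kappa)+t\sum_ig(h_i-1)W_i(G_{\kappa-\one_i}-G_\kappa)&=0.\label{II}
\end{align}
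\end{lemma}

\begin{proof}
Write $\langle f\rangle=\int_{[0,t]^s}f\psi$, so that $\langle\Phi_\kappa\rangle=M_\kappa G_\kappa$, and put $\sigma(y)=y(1-\eta y)$. The integrations by parts below are valid because $\psi$ is locally Lipschitz across the diagonals and $\sigma(y_i)\psi$ vanishes at both ends of the full range of $y_i$.

From \eqref{psi}, $\sum_i\partial_i\{\sigma(y_i)\psi\}=\{sb-g(0)e_1\}\psi$. Integrating $\sum_i\partial_i\{\sigma(y_i)\psi f\}$ over $[0,t]^s$ therefore gives
\[
\sigma(t)\,\partial_t\langle f\rangle=\bigl\langle(\cE_1+sb)f-\{\eta\cE_2+g(0)e_1\}f\bigr\rangle .
\]
Take $f=\Phi_\kappa$ and divide by $M_\kappa$. The left side becomes $\partial_\tau G_\kappa$. By \eqref{ops} and Lemma \ref{l:mix}(b), the right side becomes $(|\kappa|+sb)G_\kappa-\sum_i(b+h_i)U_i^sG_{\kappa+\one_i}$. This is \eqref{I}.

Next consider
\[
\mathcal Af=\psi^{-1}\sum_i\partial_i\{\sigma(y_i)(t-y_i)\psi\,\partial_if\}.
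\]
Both $\langle\mathcal Af\rangle$ and $\E_0\mathcal Af$ vanish for symmetric polynomials $f$, since there are no boundary terms. Sort the terms of $\mathcal A$ by their effect on degree.
\begin{itemize}
\item The lowering part is $t\{\cD_1+(b-a+\frac12)\cE_0\}$.
\item The part that preserves degree is a combination of $\cD_2$ and $\cE_1$, so it acts on $\Phi_\kappa$ as a scalar.
\item The raising part is $\cE_2$ if $\eta=0$, and $\cD_3+(c-s+2)\cE_2$ if $\eta=1$.
\end{itemize}
By \eqref{ops}, for some scalar $\theta_\kappa(t)$,
\[
\mathcal A\Phi_\kappa=\sum_ih_ig(h_i)U_i^s\Phi_{\kappa+\one_i}+t\sum_i(b+h_i-1)W_i\Phi_{\kappa-\one_i}-\theta_\kappa(t)\Phi_\kappa .
\]
Thus $\langle\mathcal A\Phi_\kappa\rangle=0$ reads
\[
\sum_ih_i(b+h_i)U_i^sG_{\kappa+\one_i}+t\sum_ig(h_i-1)W_iG_{\kappa-\one_i}=\theta_\kappa(t)G_\kappa .
\]
The identity $\E_0\mathcal A\Phi_\kappa=0$ is the same equation with every $G$ replaced by $1$. This identifies $\theta_\kappa(t)$ and proves \eqref{II}.
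\end{proof}

Now let $\kappa\in\cP_r$, and add $2/r$ times \eqref{II} to \eqref{I}. The coefficient of $G_{\kappa+\one_i}-G_\kappa$ is
\[
(2/r)(h_i+r/2)(b+h_i)U_i^s.
\]
It vanishes for $i=r+1$, because $h_{r+1}=-r/2$. It also vanishes for $i>r+1$, because $U_i^s=0$. This is why the system closes on $\cP_r$. Also $W_i=0$ for $i>r$. For $i\le r$, the factors of $U_i^s$ and $D_i^s$ with $l>r$ telescope, giving
\begin{equation}\label{tel}
(h_i+r/2)U_i^s=(h_i+a)U_i^r,\qquad W_i=\{h_i+(r-1)/2\}D_i^r .
\end{equation}
The coefficients are therefore the rates \eqref{rates}, and \eqref{back} is proved.

\subsection{Identification of the solution}

System \eqref{back} has other bounded solutions, such as the constants. To identify $G$, we show that a path which does not explode spends most of its time in states where $G$ is close to one.

\begin{lemma}\label{l:lyap}
For any starting time and initial law,
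\[
\liminf_{\tau\to\infty}\E\{\delta_{\kappa_1(\tau)}(e^\tau);\ \zeta>\tau\}=0 .
\]
\end{lemma}

\begin{proof}
Write $j=\kappa_1$, $x=e^\tau$, $\nu_j=t\,g(j-1)$ and $\cL=\partial_\tau+L_\tau$. Let $\varphi_j(\tau)\in[0,1]$ be nondecreasing in $j$ and locally Lipschitz in $\tau$. Since $U_1^r\ge1\ge D_1^r$, for $j\ge1$ we have
\begin{equation}\label{cmp}
\cL\varphi\ge\partial_\tau\varphi_j+\frac2r\bigl\{j^2(\varphi_{j+1}-\varphi_j)-\nu_j(j+r/2)(\varphi_j-\varphi_{j-1})\bigr\}.
\end{equation}
Where $\varphi_j=0$, we have $\cL\varphi\ge0$ for almost every $\tau$. Suppose that $\cL\varphi\ge0$ in all states from some time $\tau_*$ onwards. Dynkin's formula up to $T_K$, followed by monotone convergence, then gives
\begin{equation}\label{dyn}
\int_{\tau_*}^\infty\E(\cL\varphi;\ \zeta>\tau)\,d\tau\le1 .
\end{equation}
We apply this to two functions, always taking $x$ large.

\textit{First function.} Let $R=t+\sqrt t$ in Cases 1--2 and $R=A(1+x)$ in Cases 3--5, where $A\ge1$. Put $\varphi_j=(1-R/j)_+$ and $\varphi_0=0$. For $j>R$,
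\[
\varphi_{j+1}-\varphi_j=\frac R{j(j+1)},\qquad\varphi_j-\varphi_{j-1}\le\frac R{j(j-1)},\qquad\partial_\tau\varphi_j\ge-\frac Rj,
\]
and $\nu_j/(j-1)$ is bounded. So \eqref{cmp} gives
\[
\cL\varphi\ge\frac2r\,\frac Rj\,(j-\nu_j)-C_1,
\]
where $C_1$ does not depend on $A$, $j$ or $x$. The quantity $(R/j)(j-\nu_j)$ is at least $\sqrt t$ in Cases 1--2, and at least $A-c$ in Cases 3--5. Fixing $A$ large, we obtain $\cL\varphi\ge1$ for $j>R$.

\textit{Second function.} Let $j_0=2r+1$. In Cases 1--2, let $f_i=e^{-t}t^i/i!$. In Cases 3--5, let $f_i=(1-t)^\beta(\beta)_it^i/i!$ with $\beta=c+j_0-1$. Put $\varphi_j=\sum_{i\le j-j_0}f_i$. For $i=j-j_0\ge0$, both distributions satisfy
\[
(i+1)f_{i+1}=\nu_jf_i,\qquad\partial_\tau\varphi_j=-\nu_jf_i .
\]
Since $j^2/(j-j_0+1)\ge j+j_0-1$, inequality \eqref{cmp} gives
\[
\cL\varphi\ge\nu_jf_i\Bigl\{-1+\frac2r\Bigl(j_0-1-\frac r2\Bigr)\Bigr\}=2\nu_jf_i .
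\]

Fix $C>1$. Let $J_C=t-C\sqrt t$ in Cases 1--2 and $J_C=x/C$ in Cases 3--5. By Stirling's formula, $\nu_jf_{j-j_0}$ is bounded away from zero on $J_C\le j\le R$ as $x\to\infty$. The two instances of \eqref{dyn} therefore show that
\[
\int^\infty\Pr\{\zeta>\tau,\ \kappa_1(\tau)\ge J_C\}\,d\tau<\infty .
\]
So the lower limit in the lemma is at most $\limsup_{x\to\infty}\max_{j<J_C}\delta_j(x)$.

The variables $\chi_{n_H+2j}-\sqrt{2j}$, $j\ge0$, are tight. For $j<J_C$ we have $\sqrt{2j}\le\sqrt x-C/\sqrt2$ in Cases 1--2. In Cases 3--5 we have $2j\le2x/C$, and $Z_2>0$ almost surely. In either situation the last bound tends to zero as $C\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
The mixture and \eqref{back} have been established. Start the chain from $\kappa$ at time $\log x$, and fix $\tau>\log x$. The set $\{\kappa\in\cP_r:\kappa_1<K\}$ is finite. So \eqref{back} and Dynkin's formula give
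\begin{equation}\label{stop}
G_\kappa(x)=\E\{G_{\kappa(\tau)}(e^\tau);\ T_K>\tau\}+\E\{G_{\kappa(T_K)}(e^{T_K});\ T_K\le\tau\}.
\end{equation}
By Lemma \ref{l:mix}(c), the second term is at most $\varepsilon_K(e^\tau)$, which tends to zero as $K\to\infty$. Hence $G_\kappa(x)=\E\{G_{\kappa(\tau)}(e^\tau);\,\zeta>\tau\}$. Using Lemma \ref{l:mix}(c) again,
\[
0\le\Pr(\zeta>\tau)-G_\kappa(x)\le\E\{\delta_{\kappa_1(\tau)}(e^\tau);\ \zeta>\tau\}.
\]
Lemma \ref{l:lyap} now yields $\Pr(\zeta=\infty)=G_\kappa(x)$. Averaging over $\pi$ gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:one} and Corollary \ref{c:one}]
For $r=1$ the rates \eqref{rates} are $2(a+k)(b+k)=\lambda_k$ and $2tk\,g(k-1)=\mu_k(x)$. So \eqref{back} is \eqref{rec}. As $\lambda_k>0$, it determines every $G_k$ from $G_0$. The truncation bound follows from $G_k\le\varepsilon_k\le\varepsilon_K$ for $k\ge K$.
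\end{proof}

\section{Proofs of Propositions \ref{p:closed} and \ref{p:finite}}

\subsection{Proof of Proposition \ref{p:closed}}

Redefine $\Pi_k(x)$ as the $P_{(k)}$-probability that an odd number of roots exceed $x$. We prove the error bound for this quantity, and then show that it is given by the stated formulas.

\textit{The error.} Clearly $0\le1-G_k(x)-\Pi_k(x)\le P_{(k)}(\ell_2>x)$. By \eqref{z4}, we may realize $P_{(k)}$ by weighting with $H_{11}^k$. This changes only the law of the first column $u$ of $X$, where $H=X^TX$.

In Cases 1--2, restrict the quadratic form $XX^T$ to the hyperplane $u^\perp\subset\mathbb R^{n_H}$. Given $u$, the restriction is a null Wishart form with parameters $(m-1,n_H-1)$. By the min-max theorem, $\ell_2$ is at most its largest eigenvalue.

In Cases 3--5, write $E=Z^TZ$ and stack $X$ above $Z$. Let $z$ be the first column of the stacked matrix, and let $P$ be the orthogonal projection onto its column space. The $y_i$ are the nonzero eigenvalues of the quadratic form $P$ restricted to the first $n_H$ coordinates. We have $P=zz^T/\|z\|^2+P'$, where, given $z$, $P'$ projects onto a uniformly distributed $(m-1)$-dimensional subspace of $z^\perp$. The subspace $u^\perp\times\{0\}$ has dimension $n_H-1$ and lies in $z^\perp$. On it $P$ agrees with $P'$, whose restriction has the null law with parameters $(m-1,n_H-1,n_E)$. The min-max theorem applies again.

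In every case, then, $P_{(k)}(\ell_2>x)\le\alpha_1(x)$. Deleting a variable, or a row of $X$, cannot increase $\ell_1$, so $\alpha_1\le\alpha$. Averaging over $\pi$ gives \eqref{unif}.

\textit{The formulas.} Let $S(y)=\prod_i\operatorname{sgn}(t-y_i)$, whose mean under $P_{(k)}$ is $1-2\Pi_k$. Put $y'=(y_2,\ldots,y_s)$. Let $\psi'$ be the density \eqref{psi} in $d$ variables with parameters $(a-\frac12,b-\frac12,c-1)$. Write $\E'$ and $M'_\kappa$ for the corresponding expectation and moments. The exponents in $\psi'$ are the same as in $\psi$, and so
\begin{equation}\label{fac}
s\,\psi(t,y')\prod_{l\ge2}\operatorname{sgn}(t-y_l)=w(t)\,\psi'(y')\prod_{l\ge2}(t-y_l).
\end{equation}
The constant in $w$ is the ratio of the normalizing constants for ordered roots. For $\psi$ this constant is $\pi^{s^2/2}/\{\Gamma_s(a)\Gamma_s(b)\}$, multiplied by $\Gamma_s(c)/\Gamma_s(c-b)$ in Cases 3--5, where $\Gamma_s$ is the multivariate gamma function.

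In $d$ variables, \eqref{pieri} has only two terms when $\kappa=(i)$:
\[
e_l\Phi_{(i)}=\frac{2i+d}{2i+l}\binom{d-1}{l-1}\Phi_{(i+1,1^{l-1})}+\frac{2i}{2i+l}\binom{d-1}{l}\Phi_{(i,1^l)} .
\]
The first coefficient is a telescoping product. The second follows because the two add up to $\binom dl$. Adding a box in row $u$ multiplies $M'_\kappa$ by $\gamma(h_u)$. Comparison with \eqref{Q} gives
\begin{equation}\label{EQ}
\E'\Bigl\{\Phi_{(i)}(y')\prod_{l\ge2}(t-y_l)\Bigr\}=M'_{(i)}Q_i(t).
\end{equation}
By \eqref{fac} and \eqref{EQ}, $\partial_t\E_0S=2w(t)Q_0(t)$. Since $\Pi_0(x)\to0$ as $x\to\infty$, the formula for $\Pi_0$ follows.

For the increments, let $\mathcal A_0f=\psi^{-1}\sum_i\partial_i\{\sigma(y_i)\psi\,\partial_if\}$. This operator is $\cD_1+(b-a+\frac12)\cE_0$ plus a combination of $\cD_2$ and $\cE_1$. By \eqref{ops}, \eqref{tel} and $\E_0\mathcal A_0f=0$,
\[
\mathcal A_0\Phi_{(k+1)}=(k+1)(b+k)M_{(k)}\Bigl\{\frac{\Phi_{(k)}}{M_{(k)}}-\frac{\Phi_{(k+1)}}{M_{(k+1)}}\Bigr\}.
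\]
Multiply by $S\psi$ and integrate. On the left, integration by parts leaves only the jumps of $S$ at $y_i=t$. Using \eqref{fac},
\begin{equation}\label{jump}
\sigma(t)w(t)\,\E'\Bigl\{\partial_1\Phi_{(k+1)}(t,y')\prod_{l\ge2}(t-y_l)\Bigr\}=(k+1)(b+k)M_{(k)}(\Pi_{k+1}-\Pi_k).
\end{equation}
Differentiating the generating function $\sum_k(a)_k\Phi_{(k)}(y)z^k/k!=\prod_i(1-zy_i)^{-1/2}$ in $y_1$ gives
\[
\partial_1\Phi_{(k+1)}(t,y')=\frac{(k+1)!}{(a)_{k+1}}\sum_{i=0}^k\frac{(\frac12)_{k-i+1}t^{k-i}}{(k-i)!}\,\frac{(a-\frac12)_i}{i!}\,\Phi_{(i)}(y').
\]
Substituting this and \eqref{EQ} into \eqref{jump} yields \eqref{Delta}. \qed

\subsection{Proof of Proposition \ref{p:finite}}

Start the chain from $\kappa$ at time $\log x$, and put $\tau=\log Y$. The solution of \eqref{finite} is
\[
v_\kappa(\log x)=\E\{\xi_{\kappa(\tau)};\ T_K>\tau\}+\Pr(T_K\le\tau).
\]
Together with \eqref{stop}, this gives
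\[
1-G_\kappa(x)-v_\kappa(\log x)=\E\{1-G_{\kappa(\tau)}(Y)-\xi_{\kappa(\tau)};\ T_K>\tau\}-\E\{G_{\kappa(T_K)}(e^{T_K});\ T_K\le\tau\}.
\]
The last expectation lies in $[0,\varepsilon_K(Y)]$. Average over $\pi$. Part (i) then follows from Proposition \ref{p:closed}, and the bounds in (ii) follow from $0\le1-G_\kappa(Y)\le\delta_{\kappa_1}(Y)$.

The gap in (ii) is at most $\varepsilon_K(Y)+\E\{\delta_{\kappa_1(\tau)}(Y);\,\zeta>\tau\}$. It can be made arbitrarily small by first choosing $Y$, using Lemma \ref{l:lyap}, and then choosing $K$.

Finally, consider the choice \eqref{choice}. The largest singular value of an $n_H\times m$ standard Gaussian matrix exceeds $\sqrt m+\sqrt{n_H}+u$ with probability at most $e^{-u^2/2}$ (Davidson and Szarek, 2001, Theorem II.13). Hence $\alpha_1(Y)\le e^{-z}$. Chernoff's bound gives
\[
\varepsilon_K(Y)\le\Pr(\chi^2_{2K}\le K/2)\le(e^{3/4}/4)^K\le e^{-Y}\le e^{-z}.\eqno\qed
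\]

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bao, Z., Hu, J., Pan, G. and Zhou, W. (2019). Canonical correlation coefficients of high-dimensional Gaussian vectors: finite rank case. \textit{Ann. Statist.} 47.

Bloemendal, A. and Vir\'ag, B. (2013, 2016). Limits of spiked random matrices I, II. \textit{Probab. Theory Related Fields} 156; \textit{Ann. Probab.} 44.

Borodin, A. and Olshanski, G. (2006). Markov processes on partitions. \textit{Probab. Theory Related Fields} 135.

Chiani, M. (2014). Distribution of the largest eigenvalue for real Wishart and Gaussian random matrices and a simple approximation for the Tracy--Widom distribution. \textit{J. Multivariate Anal.} 129.

Chiani, M. (2016). Distribution of the largest root of a matrix for Roy's test in multivariate analysis of variance. \textit{J. Multivariate Anal.} 143.

Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In \textit{Handbook of the Geometry of Banach Spaces}, Vol.~I. North-Holland.

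Dharmawansa, P., Johnstone, I. M. and Onatski, A. (2014). Local asymptotic normality of the spectrum of high-dimensional spiked F-ratios. arXiv:1411.3875.

Dharmawansa, P., Nadler, B. and Shwartz, O. (2019). Roy's largest root under rank-one perturbations: the complex valued case and applications. \textit{J. Multivariate Anal.} 174; arXiv:1411.4226.

Faraut, J. and Kor\'anyi, A. (1994). \textit{Analysis on Symmetric Cones}. Oxford University Press.

Gorin, V. and Shkolnikov, M. (2015). Multilevel Dyson Brownian motions via Jack polynomials. \textit{Probab. Theory Related Fields} 163.

Hanumara, R. C. and Thompson, W. A. (1968). Percentage points of the extreme roots of a Wishart matrix. \textit{Biometrika} 55.

Hashiguchi, H., Numata, Y., Takayama, N. and Takemura, A. (2013). The holonomic gradient method for the distribution function of the largest root of a Wishart matrix. \textit{J. Multivariate Anal.} 117.

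James, A. T. (1964). Distributions of matrix variates and latent roots derived from normal samples. \textit{Ann. Math. Statist.} 35.

Johnstone, I. M. and Nadler, B. (2017). Roy's largest root test under rank-one alternatives. \textit{Biometrika} 104, 181--193; arXiv:1310.6581.

Kaneko, J. (1993). Selberg integrals and hypergeometric functions associated with Jack polynomials. \textit{SIAM J. Math. Anal.} 24, 1086--1110.

Koev, P. and Edelman, A. (2006). The efficient evaluation of the hypergeometric function of a matrix argument. \textit{Math. Comp.} 75.

Kuriki, S. (2023). Expected Euler characteristic method for the largest eigenvalue: (skew-)orthogonal polynomial approach. arXiv:2308.08228.

Kuriki, S. and Takemura, A. (2001). Tail probabilities of the maxima of multilinear forms and their applications. \textit{Ann. Statist.} 29.

Lassalle, M. (1990). Une formule du bin\^ome g\'en\'eralis\'ee pour les polyn\^omes de Jack. \textit{C. R. Acad. Sci. Paris S\'er. I} 310.

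Macdonald, I. G. (1995). \textit{Symmetric Functions and Hall Polynomials}, 2nd ed. Oxford University Press.

Mo, M. Y. (2012). Rank 1 real Wishart spiked model. \textit{Comm. Pure Appl. Math.} 65; arXiv:1101.5144.

Muirhead, R. J. (1982). \textit{Aspects of Multivariate Statistical Theory}. Wiley.

Nagoya, H. (2011). Hypergeometric solutions to Schr\"odinger equations for the quantum Painlev\'e equations. \textit{J. Math. Phys.} 52.

Ram\'\i rez, J., Rider, B. and Vir\'ag, B. (2011). Beta ensembles, stochastic Airy spectrum, and a diffusion. \textit{J. Amer. Math. Soc.} 24.

Shimizu, K. and Hashiguchi, H. (2022). Numerical computation for the exact distribution of Roy's largest root statistic under linear alternative. arXiv:2205.11776.

Takayama, N., Jiu, L., Kuriki, S. and Zhang, Y. (2020). Computation of the expected Euler characteristic for the largest eigenvalue of a real non-central Wishart matrix. \textit{J. Multivariate Anal.} 179; arXiv:1903.10099.
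\par}

\end{document}
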